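\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=30mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{mathtools,amssymb,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\scalar}[2]{\langle #1,#2\rangle_\omega}
\newcommand{\sD}{\mathscr D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\dd}{\mathrm d}
\newcommand{\dA}{\mathrm{dA}}
\newcommand{\dbar}{\bar\partial}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\title[Bergman Polynomials via Approximate Primitives]
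{Weighted Bergman Polynomials under Finite Regularity:\\
A Short Proof via Approximate Primitives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
H\"ubner recently obtained an asymptotic expansion of the orthonormal
polynomials for a \(C^{\varkappa,\alpha}\) weight on a Jordan domain of class
\(C^{\varkappa+1,\alpha}\). His proof adapts the foliation flow of
Hedenmalm--Wennman to finite smoothness.

We give a short proof that needs no foliation. It rests on a linear recursion
and two applications of Green's formula, and it improves the exterior error from
\(\cO(N^{-\varkappa-\beta})\), \(\beta<\alpha\), to the optimal
\(\cO(N^{-\varkappa-\alpha})\). The expansion in a shrinking layer inside the
domain then follows from the exterior one by the three circles theorem.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and Main Results}
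Consider a bounded Jordan domain \(\sD\) with boundary \(\Gamma\), and a
continuous weight \(\omega\geq0\) on \(\overline{\sD}\) which is positive on
\(\Gamma\). With \(\dA=\pi^{-1}\dd x\,\dd y\), put
\[
\scalar fg=\int_{\sD}f\,\overline g\,\omega\,\dA,\qquad
\norm f_\omega^2=\scalar ff .
\]
Orthonormalizing \(1,z,z^2,\dots\) produces the \emph{weighted Bergman
polynomials} \(P_0,P_1,P_2,\dots\), which we take with positive leading
coefficients.

On the unweighted unit disk \(\mathbb D\) they are the monomials
\(\sqrt{N+1}\,z^N\). Let \(\phi\) be the conformal map from the exterior of
\(\sD\) onto the exterior of \(\mathbb D\) with \(\phi(\infty)=\infty\) and
\(\phi'(\infty)>0\). Carleman \cite{Carleman} proved that the transplanted
monomial \(\sqrt{N+1}\,\phi'\phi^N\) describes \(P_N\) outside \(\sD\) with
exponentially small relative error, provided that \(\Gamma\) is real-analytic
and \(\omega\equiv1\). A non-constant weight introduces corrections in powers of
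\(1/N\), and finite smoothness limits how many of them exist. The purpose of
this note is to derive these corrections by a short and elementary argument.

\subsection{Historical Background}
For H\"older continuous weights and real-analytic boundaries, Suetin
\cite{Suetin} showed that the leading correction is a factor \(e^V\), where the
Szeg\H{o} function \(V\) is bounded and holomorphic outside \(\sD\), real at
infinity, and satisfies \(2\re V=-\log\omega\) on \(\Gamma\). Hedenmalm and
Wennman \cite{HW2} found corrections of all orders when the weight is also
real-analytic, using the foliation flow they had introduced in \cite{HW1}.

The case where both \(\Gamma\) and \(\omega\) have finite smoothness was settled
by H\"ubner \cite{Hubner}, and we know of no other proof. He replaces the
conformal map and the correction terms by \(N\)-dependent Fourier truncations.
He then develops a calculus of ``admissible Laurent families'' and uses it to
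solve the nonlinear equation for the foliation to the required order.

\subsection{Main Results}
The following assumptions, which are those of \cite{Hubner}, are in force
throughout. We fix an integer \(\varkappa\geq0\) and \(\alpha\in(0,1)\), and set
\[
s=\varkappa+\alpha .
\]
The curve \(\Gamma\) is of class \(C^{\varkappa+1,\alpha}\). The weight
\(\omega\geq0\) is of class \(C^{\varkappa,\alpha}\) near \(\overline{\sD}\) and
positive on \(\Gamma\). We write \(\sD^c=\mathbb C\setminus\sD\) and
\(\sD^e=\mathbb C\setminus\overline{\sD}\), and likewise for \(\mathbb D\).

\begin{maintheorem}\label{thm:A}
There are bounded holomorphic functions \(\nu_0,\dots,\nu_\varkappa\) on
\(\mathbb D^e\), with \(\nu_j(\infty)\in\mathbb R\) and \(\nu_j\) of class
\(C^{\varkappa-j,\alpha}\) up to the boundary, such that uniformly for
\(z\in\sD^c\)
\[
P_N(z)=\sqrt{N+1}\,\phi'(z)\phi^N(z)
\exp\Bigl(\sum_{j=0}^\varkappa N^{-j}\nu_j(\phi(z))\Bigr)
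\bigl(1+\cO(\varepsilon_N(z))\bigr),
\]
where
\[
\varepsilon_N(z)=N^{-s}\min\Bigl\{N,\;1+\frac1{\dist(z,\sD)}\Bigr\}^{1/2}.
\]
In particular, the error is \(\cO(N^{-s})\) on closed subsets of \(\mathbb C\)
contained in \(\sD^e\), and \(\cO(N^{1/2-s})\) on all of \(\sD^c\).
\end{maintheorem}

The first main theorem of \cite{Hubner} consists of the last two bounds, with
\(\varkappa+\beta\), \(\beta<\alpha\), in place of \(s\). The rate \(N^{-s}\)
cannot be improved. Indeed, for \(\sD=\mathbb D\) and
\(\omega=1+\bigl|1-\abs z^2\bigr|^s\), a beta integral gives
\(P_N=\sqrt{N+1}\,z^N(1-(c+\mathrm o(1))N^{-s})\) with \(c>0\), and \(s\) is not
an integer.

Inside \(\sD\) the expansion is stated in terms of truncations. Let
\(\cF_L[g](w)=\sum_{\abs k\leq L}c_k(g)w^k\), where \(c_k(g)\) are the Fourier
coefficients of \(g\) on \(\mathbb T=\partial\mathbb D\). Put
\[
\psi=\phi^{-1},\qquad L_N=\lfloor N/\log N\rfloor,\qquad
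\psi_N=\cF_{L_N}[\psi],\qquad \nu_{N,j}=\cF_{L_N}[\nu_j].
\]
We will see that for each \(A>0\) and large \(N\) the map \(\psi_N\) is
injective on \(\{\abs w>N^{-A/N}\}\). Its inverse is denoted by \(\phi_N\). The
next result is the second main theorem of \cite{Hubner}.

\begin{maintheorem}\label{thm:B}
Let \(R>0\) and \(\beta\in(0,\alpha)\). For large \(N\), the functions
\(\phi_N\) and \(\nu_{N,j}\circ\phi_N\) are defined on
\[
\Omega_{N,R}=\Bigl\{z\in\mathbb C:\dist(z,\sD^c)\leq
\frac{R}{\norm{\phi'}_{L^\infty(\Gamma)}}\frac{\log N}{N}\Bigr\},
\]
and uniformly on this set
\[
P_N=\sqrt{N+1}\,\phi_N'\phi_N^N
\exp\Bigl(\sum_{j=0}^\varkappa N^{-j}\nu_{N,j}\circ\phi_N\Bigr)
\bigl(1+\cO(N^{1/2+R-\varkappa-\beta})\bigr).
\]
\end{maintheorem}

We also recover H\"ubner's corollary on the zeros, now with the endpoint
exponent in its first part.

\begin{maincorollary}\label{cor:C}
All zeros of \(P_N\) lie within distance \(\cO(N^{-2s})\) of \(\overline{\sD}\).
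If \(s>1/2\), then the distance \(d_N\) from the zero set of \(P_N\) to
\(\sD^c\) satisfies
\[
\liminf_{N\to\infty}\frac{N d_N}{\log N}\geq
\frac{s-1/2}{\norm{\phi'}_{L^\infty(\Gamma)}} .
\]
\end{maincorollary}

\subsection{Related Work}
Several ideas used below come from earlier work. Its and Takhtajan \cite{IT}
expressed planar orthogonality through a \(\dbar\)-potential. Hedenmalm
\cite{Hedenmalm} showed, for real-analytic exponentially varying weights, that
an ansatz for this potential can replace the foliation flow. Our
Proposition~\ref{prop:ortho} is a hard-edge, finitely smooth version of that
idea. The recursion in Section~\ref{sec:model} is a form of the
Riemann--Hilbert hierarchy of \cite{HW2}, where it serves to compute the
coefficients once the flow has shown that the expansion exists.

Smooth extensions with small \(\dbar\)-derivative are a standard substitute for
analytic continuation; see Dyn'kin \cite{Dynkin} and, for orthogonal polynomials
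on the circle, McLaughlin and Miller \cite{MM}. The use of Green's formula in
this subject goes back to Carleman. Comparing \(P_N\) with an almost orthogonal
polynomial, such as one of Faber type, is also a familiar step
\cite{Suetin,HW2,Hubner}. What we add is Lemma~\ref{lem:primitive}, which gives
both the orthogonality and the polynomial approximation with no loss in the
exponent, and the deduction of Theorem~\ref{thm:B} from Theorem~\ref{thm:A}. No
result of the papers just mentioned is assumed.

\subsection{Proof Idea and Outline}
We extend \(\phi\) into \(\sD\) once and for all as a smooth function
(Section~\ref{sec:framework}), and look for a model of \(P_N\) of the form
\(F_N=\sqrt{N+1}\,\partial\phi\,\phi^Nf\). Integration by parts gives every
function of this form an explicit approximate primitive with respect to
\(\partial\) (Section~\ref{sec:primitive}). We use two of them,
\[
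\partial U\approx\omega F_N\qquad\text{and}\qquad \partial W\approx F_N .
\]
Green's formula for \(U\) turns \(\scalar q{F_N}\) into the contour integral
\(\frac1{2\pi i}\int_\Gamma q\,\overline U\,\dd z\), and we choose \(f\) so that
this integral picks out the coefficient of \(z^N\) in a polynomial \(q\) of
degree at most \(N\). Green's formula for \(W\) shows that \(F_N\) is close to
such a polynomial. These two facts force \(F_N\) to be close to a multiple of
\(P_N\) in \(L^2\), and the pointwise statements follow
(Section~\ref{sec:asymptotics}). Truncations appear only in
Section~\ref{sec:layer}, because Theorem~\ref{thm:B} is phrased in terms of
them.

\subsection{Notation and Conventions}
We abbreviate
\[
n=N+1,\qquad d(z)=\dist(z,\sD^c),\qquad \sD_N=\{z:\dist(z,\sD)\leq1/N\}.
\]
The Wirtinger derivatives are \(\partial\) and \(\dbar\), the disk with center
\(z\) and radius \(r\) is \(\mathbb D(z,r)\), and \(\mathrm{Pol}_N\) is the
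space of polynomials of degree at most \(N\). Norms in \(L^2\) refer to \(\dA\)
on planar sets and to arc length on curves. We always take \(N\) large. Both
\(f=\cO(g)\) and \(f\lesssim g\) mean \(\abs f\leq Cg\), where \(C\) depends
only on \(\sD\), \(\omega\) and fixed parameters.

\section{Smooth Extension Framework}\label{sec:framework}

\subsection{H\"older Spaces}
For \(t=k+\alpha\) with an integer \(k\geq0\), we write \(C^t\) for the local
H\"older class \(C^{k,\alpha}\). On \(\sD^c\) and \(\mathbb D^c\) this means
smoothness up to the boundary. We rely on four classical theorems.
\begin{itemize}
\item[(K)] \emph{Kellogg--Warschawski} \cite[Thms.~3.5, 3.6]{Pommerenke}. The
map \(\phi\) extends to a \(C^{s+1}\) diffeomorphism of \(\sD^c\) onto
\(\mathbb D^c\). In particular, \(\phi\) and \(\psi\) are Lipschitz, and
\(\abs{\phi'}\) is bounded above and below.
\item[(P)] \emph{Plemelj--Privalov} \cite[Ch.~I]{Gakhov}. If
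\(g\in C^t(\mathbb T)\), then \(\sum_{k\leq0}c_k(g)w^k\) belongs to
\(C^t(\mathbb D^c)\).
\item[(W)] \emph{Whitney} \cite[Ch.~VI]{Stein}. Every function in
\(C^t(\sD^c)\) has an extension in \(C^t(\mathbb C)\).
\item[(J)] \emph{Jackson--Lebesgue} \cite[Ch.~III, \S13]{Zygmund}. If
\(g\in C^t(\mathbb T)\), then \(g-\cF_L[g]=\cO(L^{-t}\log L)\) on \(\mathbb T\).
\end{itemize}
The last one is not needed for Theorem~\ref{thm:A}.

Let \(\cH^t\) be the algebra of bounded functions in \(C^t(\sD^c)\) that are
holomorphic in \(\sD^e\), and hence at infinity. For \(t\leq s\), every
\(g\in C^t(\Gamma)\) splits as
\begin{equation}\label{eq:split}
g=g_1-\overline{g_2}\quad\text{on }\Gamma,\qquad g_1,g_2\in\cH^t,\quad
g_2(\infty)=0 .
\end{equation}
Indeed, by (K) and (P) we may take \(g_1=\sum_{k\leq0}c_k\phi^k\) and
\(g_2=-\sum_{k>0}\overline{c_k}\,\phi^{-k}\), where \(c_k=c_k(g\circ\psi)\). For
\(g=-\frac12\log\omega\), the difference \(V=g_1-g_2\in\cH^s\) is the Szeg\H{o}
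function:
\begin{equation}\label{eq:szego}
\omega e^V=e^{-\overline V}\quad\text{on }\Gamma,\qquad V(\infty)\in\mathbb R .
\end{equation}

\subsection{Extension of the Conformal Map}
After multiplying by a cut-off function, we may assume that
\(\omega\in C^s(\mathbb C)\). By (W), we fix an extension
\(\phi\in C^{s+1}(\mathbb C)\); any extension will do. On \(\Gamma\) we have
\(\abs\phi=1\), and the outer normal derivative of \(\abs\phi\) is
\(\abs{\phi'}>0\). Hence there are \(c,\delta>0\) such that \(\abs{\partial\phi}\geq c\)
on \(G=\{d<\delta\}\) and \(\abs\phi\leq e^{-cd}\) on \(G\cap\sD\). Moreover,
\(\abs\phi^N\lesssim1\) on \(\sD_N\setminus\sD\). The part of \(\sD_N\) where
\(k-1\leq Nd<k\) has area \(\cO(k/N)\), so
\begin{equation}\label{eq:mass}
n\int_{G\cap\sD_N}(1+Nd)^{2s}\abs\phi^{2N}\dA
\lesssim\sum_{k\geq1}k^{2s+1}e^{-2ck}\lesssim1 .
\end{equation}

If \(g\in C^t(\mathbb C)\), \(t>1\), is holomorphic in \(\sD^e\), then
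\(\dbar g\in C^{t-1}\) vanishes on \(\sD^c\), and so do its derivatives of order
less than \(t-1\). Taylor's formula at the nearest point of \(\Gamma\) gives
\begin{equation}\label{eq:flat}
\abs{\dbar g}\lesssim d^{\,t-1}.
\end{equation}

\section{The Approximate Primitive Technique}\label{sec:primitive}

\subsection{Amplitudes and Their Primitives}
An \emph{amplitude} is a sum \(a=\sum_{j=0}^\varkappa n^{-j}a_j\) whose
coefficients \(a_j\in C^{s-j}(\mathbb C)\) are independent of \(N\) and vanish
near the compact set \(\mathbb C\setminus G\). We call it
\emph{exterior-holomorphic} if each \(a_j\) restricts to an element of
\(\cH^{s-j}\). For functions \(g\) supported in \(G\), set
\[
\Lambda_N[g]=\sqrt n\,\partial\phi\,\phi^Ng,\qquad
Tg=\frac{\phi}{\partial\phi}\,\partial g .
\]
The product rule reads
\begin{equation}\label{eq:product}
\partial\bigl(n^{-1/2}\phi^ng\bigr)=\Lambda_N\bigl[g+n^{-1}Tg\bigr].
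\end{equation}
To find a primitive of \(\Lambda_N[a]\), we therefore solve \(b+n^{-1}Tb=a\)
order by order.

\begin{lemma}\label{lem:primitive}
Given an amplitude \(a\), define the amplitude \(b\) by
\begin{equation}\label{eq:recursion}
b_0=a_0,\qquad b_j=a_j-Tb_{j-1},\quad 1\leq j\leq\varkappa .
\end{equation}
There are functions \(W=W_N\in C^1(\mathbb C)\) with the following properties.
\begin{enumerate}
\item[(i)] We have \(\norm{\partial W-\Lambda_N[a]}_{L^2(\sD_N)}\lesssim N^{-s}\),
and \(W=n^{-1/2}\phi^n(b+\cO(N^{-s}))\) on \(\Gamma\).
\item[(ii)] If \(a\) is exterior-holomorphic, then \(W\) is holomorphic outside
\(\sD_N\) with a pole of order at most \(N+1\) at infinity, and
\(\norm{\dbar W}_{L^2(\mathbb C)}\lesssim N^{-s}\).
\end{enumerate}
\end{lemma}

\begin{proof}
Since \(\phi/\partial\phi\in C^s(G)\), induction gives \(b_j\in C^{s-j}\), so
\(b\) is an amplitude. Only its last coefficient \(b_\varkappa\in C^\alpha\) may
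fail to be \(C^1\). Let \(b_\varkappa^*\) be the convolution of \(b_\varkappa\)
with \(N^2\chi(N\,\cdot)\), where \(\chi\) is smooth, radial, supported in
\(\mathbb D\), and of integral one. Then \(b_\varkappa^*\) is supported in \(G\),
and on \(\sD_N\)
\begin{equation}\label{eq:mollify}
\abs{b_\varkappa^*-b_\varkappa}\lesssim N^{-\alpha},\qquad
\abs{\nabla b_\varkappa^*}\lesssim N^{1-\alpha}.
\end{equation}
Let \(b^*\) be \(b\) with \(b_\varkappa\) replaced by \(b_\varkappa^*\), and put
\(W=n^{-1/2}\phi^nb^*\). On \(\sD_N\) we have \(b^*=b+\cO(N^{-s})\) and, by
\eqref{eq:recursion} and \eqref{eq:mollify},
\[
b^*+n^{-1}Tb^*-a
=n^{-\varkappa}(b_\varkappa^*-b_\varkappa)+n^{-\varkappa-1}Tb_\varkappa^*
=\cO(N^{-s}).
\]
Now (i) follows from \eqref{eq:product} and \eqref{eq:mass}.

If \(a\) is exterior-holomorphic, then so is \(b\), because
\(Tg=\phi g'/\phi'\) vanishes at infinity whenever \(g\) is holomorphic there.
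By the mean value property, \(b^*=b\) outside \(\sD_N\). This proves the first
part of (ii). On \(\sD_N\) we apply \eqref{eq:flat} to \(\phi\) and to the
\(b_j\) with \(j<\varkappa\), and \eqref{eq:mollify} to \(b_\varkappa^*\). This
gives
\begin{align*}
\abs{\dbar W}
&=\sqrt n\,\abs\phi^N\,\bigl|b^*\dbar\phi+n^{-1}\phi\,\dbar b^*\bigr|\\
&\lesssim\sqrt n\,\abs\phi^N
\Bigl(d^{\,s}+\sum_{j<\varkappa}N^{-j-1}d^{\,s-j-1}+N^{-s}\Bigr)
\lesssim N^{-s}\sqrt n\,\abs\phi^N(1+Nd)^s .
\end{align*}
As \(\dbar W\) vanishes outside \(G\cap\sD_N\), the bound \eqref{eq:mass}
completes the proof.
\end{proof}

\subsection{The Model Function}\label{sec:model}
We now choose an exterior-holomorphic amplitude \(f\). Let \(u\) denote the
amplitude that \eqref{eq:recursion} associates with \(a=\omega f\), that is,
\[
u_0=\omega f_0,\qquad u_j=\omega f_j-Tu_{j-1}.
\]
We want \(\overline u|_\Gamma\) to extend holomorphically to the exterior.
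More precisely, we arrange that
\begin{equation}\label{eq:fu}
f_j=e^VX_j\quad\text{on }\sD^c,\qquad
\overline{u_j}=e^{-V}Y_j\quad\text{on }\Gamma,
\end{equation}
where \(X_j,Y_j\in\cH^{s-j}\), \(X_0=Y_0=1\), and \(Y_j(\infty)=0\) for
\(j\geq1\).

Once \(X_j\) is known, we let \(f_j\) be any \(C^{s-j}\) extension of
\(e^VX_j\) that vanishes near \(\mathbb C\setminus G\). For \(j=0\), the second
relation in \eqref{eq:fu} is \eqref{eq:szego}. If \(1\leq j\leq\varkappa\) and
\(u_{j-1}\in C^{s-j+1}\) has been constructed, we define \(X_j\) and \(Y_j\) by
the splitting \eqref{eq:split},
\[
e^{\overline V}\,Tu_{j-1}=X_j-\overline{Y_j}\quad\text{on }\Gamma .
\]
By \eqref{eq:szego}, we then have
\(u_j=e^{-\overline V}X_j-Tu_{j-1}=e^{-\overline V}\,\overline{Y_j}\) on
\(\Gamma\), as required. We set
\[
X=\sum_{j=0}^\varkappa n^{-j}X_j,\qquad Y=\sum_{j=0}^\varkappa n^{-j}Y_j,\qquad
F_N=\Lambda_N[f].
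\]
Thus \(Y(\infty)=1\), and \(F_N=\sqrt n\,\phi'\phi^Ne^VX\) on \(\sD^c\).

\section{Quasi-Orthogonality and Strong Asymptotics}\label{sec:asymptotics}
We need one inequality for polynomials. Estimates of this kind are classical,
see \cite{Suetin}, and we include a proof.

\begin{lemma}\label{lem:poly}
For \(q\in\mathrm{Pol}_N\) we have
\(\norm q_{L^2(\sD_N)}+N^{-1/2}\norm q_{L^2(\Gamma)}\lesssim\norm q_\omega\).
\end{lemma}

\begin{proof}
Put \(I=\norm q_{L^2(\sD)}^2\), \(J=\norm q_{L^2(\sD_N)}^2\) and
\(K=N^{-1}\norm q_{L^2(\Gamma)}^2\). The weight is bounded below on some collar
\(\{0<d<2\eta\}\). The mean value inequality gives
\(\abs q\lesssim\norm q_\omega\) on \(\{d=\eta\}\), and the maximum principle
extends this to \(\{d\geq\eta\}\). Hence \(I\lesssim\norm q_\omega^2\).

The Laurent series of \(g=\psi'\cdot(q\circ\psi)\) has no powers above \(w^N\),
so \(\norm{g(r\,\cdot)}_{L^2(\mathbb T)}\leq r^N\norm g_{L^2(\mathbb T)}\) for
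\(r\geq1\). Since \(\abs\phi\leq1+\cO(1/N)\) on \(\sD_N\setminus\sD\),
integration in \(r\) yields \(J\lesssim I+K\).

Finally, for each \(\epsilon>0\) there is \(C_\epsilon\) such that all
holomorphic \(h\) on \(\mathbb D\) satisfy
\[
\abs{h(0)}^2\leq\epsilon\int_{\mathbb D}\abs h^2\dA
+C_\epsilon\int_{\mathbb D(1/2,1/4)}\abs h^2\dA .
\]
Otherwise Montel's theorem would produce a holomorphic function with \(h(0)=1\)
that vanishes on the smaller disk. We apply this to
\(h(\zeta)=q(z+\zeta\,\mathbf n/N)\), where \(\mathbf n\) is the inner unit
normal at \(z\in\Gamma\). For large \(N\) the smaller disk is mapped into
\(\sD\), so
\[
\abs{q(z)}^2\leq N^2\int_{\mathbb D(z,1/N)}(\epsilon+C_\epsilon1_{\sD})\abs q^2\dA .
\]
A disk of radius \(1/N\) meets \(\Gamma\) in a set of length \(\cO(1/N)\).
Integrating over \(z\in\Gamma\), we thus get
\(K\lesssim\epsilon J+C_\epsilon I\), with an implied constant independent of
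\(\epsilon\). For small \(\epsilon\) it follows that \(J+K\lesssim I\).
\end{proof}

\subsection{Quasi-Orthogonality}
For \(q\in\mathrm{Pol}_N\), let
\[
\ell_N(q)=\lim_{z\to\infty}\frac{q(z)}{\sqrt n\,\phi'(z)\phi^N(z)e^{V(z)}},
\qquad \lambda_N=\ell_N(P_N)>0 .
\]
Then
\begin{equation}\label{eq:riesz}
\ell_N(q)=\scalar q{\lambda_NP_N},\qquad q\in\mathrm{Pol}_N,
\end{equation}
since both sides vanish on \(\mathrm{Pol}_{N-1}\) and agree at \(P_N\). The
model function almost has the same property.

\begin{proposition}\label{prop:ortho}
For \(q\in\mathrm{Pol}_N\) we have
\(\scalar q{F_N}=\ell_N(q)+\cO(N^{-s}\norm q_\omega)\).
\end{proposition}

\begin{proof}
Let \(U\) be the function given by Lemma~\ref{lem:primitive} for \(a=\omega f\).
Then \(\norm{\partial U-\omega F_N}_{L^2(\sD)}\lesssim N^{-s}\), and
\eqref{eq:fu} shows that
\(\overline U=n^{-1/2}\phi^{-n}(e^{-V}Y+\cO(N^{-s}))\) on \(\Gamma\). We write
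\(\approx\) for equality up to \(\cO(N^{-s}\norm q_\omega)\). Since
\(q\,\overline{\partial U}=\dbar(q\overline U)\), Green's formula, the
Cauchy--Schwarz inequality and Lemma~\ref{lem:poly} give
\[
\scalar q{F_N}\approx\int_{\sD}q\,\overline{\partial U}\,\dA
=\frac1{2\pi i}\int_\Gamma q\,\overline U\,\dd z
\approx\frac1{2\pi i}\int_\Gamma
\frac{q\,Y}{\sqrt n\,\phi'\phi^Ne^V}\,\frac{\phi'}{\phi}\,\dd z .
\]
Moving the contour to infinity, we find that the last expression equals
\(\ell_N(q)Y(\infty)=\ell_N(q)\).
\end{proof}

\subsection{Faber Polynomialization}

\begin{proposition}\label{prop:L2}
We have \(\norm{\lambda_NP_N-F_N}_{L^2(\sD_N)}\lesssim N^{-s}\).
\end{proposition}

\begin{proof}
Let \(W\) be the function given by Lemma~\ref{lem:primitive} for \(a=f\), and
let \(p\in\mathrm{Pol}_{N+1}\) be the polynomial part of its Laurent series at
infinity. Then \(v=W-p\in C^1(\mathbb C)\) is holomorphic near infinity and
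vanishes there. Green's formula gives
\[
\int_{\abs z<\rho}\bigl(\abs{\partial v}^2-\abs{\dbar v}^2\bigr)\dA
=\frac1{2\pi i}\int_{\abs z=\rho}\overline v\,\dd v\longrightarrow0,
\qquad\rho\to\infty .
\]
(The identity passes from smooth to \(C^1\) functions by approximation. This is
the usual proof that the Beurling transform is an isometry.) Therefore
\[
\norm{\partial W-p'}_{L^2(\mathbb C)}=\norm{\dbar W}_{L^2(\mathbb C)}
\lesssim N^{-s},
\]
and Lemma~\ref{lem:primitive}(i) shows that \(B_N=p'\in\mathrm{Pol}_N\)
satisfies \(\norm{B_N-F_N}_{L^2(\sD_N)}\lesssim N^{-s}\).

Now take \(q=B_N-\lambda_NP_N\). By \eqref{eq:riesz} and
Proposition~\ref{prop:ortho},
\[
\norm q_\omega^2=\scalar q{B_N-F_N}+\scalar q{F_N}-\ell_N(q)
\lesssim N^{-s}\norm q_\omega .
\]
Hence \(\norm q_{L^2(\sD_N)}\lesssim N^{-s}\) by Lemma~\ref{lem:poly}, and the
triangle inequality finishes the proof.
\end{proof}

\subsection{Pointwise Asymptotics in the Exterior}

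\begin{proof}[Proof of Theorem~\ref{thm:A}]
The function
\[
E=\Bigl(\frac{\lambda_NP_N-F_N}{\sqrt n\,\phi'\phi^Ne^V}\Bigr)\circ\psi
\]
is continuous on \(\mathbb D^c\) and holomorphic in
\(\mathbb D^e\cup\{\infty\}\). We first show that
\begin{equation}\label{eq:E}
\abs{E(\phi(z))}\lesssim\varepsilon_N(z),\qquad z\in\sD^c .
\end{equation}

For a small constant \(c>0\), the map \(\psi\) sends
\(\{1<\abs w<1+c/N\}\) into \(\sD_N\). By Proposition~\ref{prop:L2}, the
integral of \(\abs E^2\) over this annulus is \(\cO(N^{-2s-1})\). Hence
\(\norm{E(r\,\cdot)}_{L^2(\mathbb T)}\lesssim N^{-s}\) for some
\(r\in(1,1+c/N)\). The Cauchy--Schwarz inequality, applied to the Laurent series
of \(E\), gives
\begin{equation}\label{eq:far}
\abs{E(w)}\lesssim N^{-s}\Bigl(1-\frac{r^2}{\abs w^2}\Bigr)^{-1/2}
\lesssim N^{-s}\Bigl(1+\frac1{\abs w-1}\Bigr)^{1/2},
\qquad \abs w\geq1+\frac{2c}N .
\end{equation}

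Next, fix \(z_0\in\Gamma\) and let \(\Delta=\mathbb D(z_0,1/N)\subset\sD_N\). On
\(\Delta\), the functions \(\phi\), \(\partial\phi\) and \(f_j\) differ from
their Taylor polynomials at \(z_0\), of degrees \(\varkappa+1\), \(\varkappa\)
and \(\varkappa-j\), by \(\cO(N^{-s-1})\), \(\cO(N^{-s})\) and \(\cO(N^{j-s})\).
These polynomials do not involve \(\bar z\), because the functions are
holomorphic in \(\sD^e\). Substituting them into \(F_N\) and using
\(\abs\phi=1+\cO(1/N)\) on \(\Delta\), we obtain a holomorphic polynomial \(Q\)
with \(Q=F_N+\cO(N^{1/2-s})\) on \(\Delta\). The mean value inequality for
\(\lambda_NP_N-Q\) and Proposition~\ref{prop:L2} now yield
\[
\abs{\lambda_NP_N(z_0)-F_N(z_0)}
\lesssim N\norm{\lambda_NP_N-F_N}_{L^2(\Delta)}+N^{1/2-s}\lesssim N^{1-s},
\]
uniformly in \(z_0\). Thus \(\abs E\lesssim N^{1/2-s}\) on \(\mathbb T\), and on
\(\mathbb D^c\) by the maximum principle. Since \(\abs{\phi(z)}-1\) is
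comparable to \(\dist(z,\sD)\), this bound and \eqref{eq:far} prove
\eqref{eq:E}.

It remains to determine \(\lambda_N\) and to pass to exponential form. At
infinity, \eqref{eq:far} reads \(\lambda_N^2=X(\infty)+\cO(N^{-s})\). As
\(\lambda_N\) is real and \(s>\varkappa\), every \(X_j(\infty)\) is real. Since
\(X=1+\cO(1/N)\), we conclude from \eqref{eq:E} that
\[
P_N=\sqrt n\,\phi'\phi^Ne^V\frac{X}{\sqrt{X(\infty)}}
\bigl(1+\cO(\varepsilon_N)\bigr)\qquad\text{on }\sD^c .
\]
Insert \(n^{-1}=N^{-1}/(1+N^{-1})\) and expand in powers of \(N^{-1}\). The
\(X_j\) are bounded, so uniformly on \(\sD^c\)
\[
V+\log X-\tfrac12\log X(\infty)
=\sum_{j=0}^\varkappa N^{-j}\,\nu_j\circ\phi+\cO(N^{-\varkappa-1}).
\]
Here \(\nu_0\circ\phi=V\), and for \(j\geq1\) the function \(\nu_j\circ\phi\) is
a polynomial with real coefficients in \(X_1,\dots,X_j\) and their values at
infinity. Hence each \(\nu_j\circ\phi\) belongs to \(\cH^{s-j}\) and is real at
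infinity.
\end{proof}

\subsection{The Boundary Layer and the Zeros}\label{sec:layer}
Fix \(\beta\in(0,\alpha)\) and \(\sigma\in(\varkappa+\beta,s)\). We apply (J) to
\(\psi\), \(w\psi'\) and \(\nu_j\), noting that \(\cF_{L_N}[w\psi']=w\psi_N'\).
By the maximum principle, uniformly on \(\mathbb D^c\),
\begin{equation}\label{eq:trunc}
\psi_N-\psi=\cO(N^{-1-\sigma}),\qquad \psi_N'-\psi'=\cO(N^{-\sigma}),\qquad
\nu_{N,j}-\nu_j=\cO(N^{j-\sigma}).
\end{equation}
Inside the circle we need only the following rough information, which also
appears in \cite[Sec.~2]{Hubner}.

\begin{lemma}\label{lem:trunc}
Let \(A>0\) and \(r_N=N^{-A/N}\). For large \(N\), the functions \(\psi_N'\) and
\(\nu_{N,j}\) are \(\cO(1)\) on \(\{\abs w\geq r_N\}\), and \(\psi_N\) is
injective there. Moreover, \(\psi_N(r_N\mathbb T)\subset\sD\), and
\(\Omega_{N,R}\subset\psi_N(\{\abs w>r_N\})\) for each fixed \(R<A\).
\end{lemma}

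\begin{proof}
If \(g\) is a polynomial in \(1/w\) of degree at most \(L_N+1\), the maximum
principle gives
\[
\abs{g(w)}\leq r_N^{-L_N-1}\norm g_{L^\infty(\mathbb T)}
\leq e^{2A}\norm g_{L^\infty(\mathbb T)},\qquad\abs w\geq r_N .
\]
With \eqref{eq:trunc}, this bounds \(\psi_N'\) and \(\nu_{N,j}\). Apply the same
inequality to \(g=\psi_N'-\psi_M'\), where \(M\) is fixed, and use the
continuity of \(\psi_M'\). Letting first \(N\) and then \(M\) tend to infinity,
we obtain
\begin{equation}\label{eq:derivative}
\psi_N'(r\zeta)=\psi'(\zeta)+\mathrm o(1),\qquad\text{uniformly for }
r_N\leq r\leq1,\ \zeta\in\mathbb T .
\end{equation}
So the derivative of \(\psi_N(r_N\,\cdot)-\psi\) is \(\mathrm o(1)\) on
\(\mathbb T\), and hence on \(\mathbb D^c\). Any two points of \(\mathbb D^c\)
are joined within \(\mathbb D^c\) by a path of length at most \(\pi/2\) times
their distance, so this difference has Lipschitz constant \(\mathrm o(1)\).
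Since \(\psi\) is bi-Lipschitz, \(\psi_N(r_N\,\cdot)\) is injective on
\(\mathbb D^c\).

Integrating \eqref{eq:derivative} in \(r\) and using \eqref{eq:trunc}, we get
\[
\psi_N(r_N\zeta)=\psi(\zeta)-\frac{A\log N}N\bigl(\zeta\psi'(\zeta)+\mathrm o(1)\bigr).
\]
The vector \(\zeta\psi'(\zeta)\) is an outer normal to \(\Gamma\) of length at
least \(1/\norm{\phi'}_{L^\infty(\Gamma)}\). Thus, for \(0<R<A\) and large
\(N\), the curve \(\psi_N(r_N\mathbb T)\) lies in \(\sD\setminus\Omega_{N,R}\).
This curve contains the boundary of the unbounded open set
\(\psi_N(\{\abs w>r_N\})\). The connected set \(\Omega_{N,R}\) meets that open
set and avoids its boundary, so it is contained in it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Choose \(R'>R\) so close to \(R\), and \(A>R'\) so large, that
\begin{equation}\label{eq:choice}
R'-\sigma(1-R'/A)<R-\varkappa-\beta .
\end{equation}
By Lemma~\ref{lem:trunc}, \(\phi_N\) is defined on \(\Omega_{N,R}\) and
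\(\abs{\phi_N}>N^{-R'/N}\) there. The function
\[
H(w)=n^{-1/2}\,\psi_N'(w)\,P_N(\psi_N(w))
\exp\Bigl(-\sum_{j=0}^\varkappa N^{-j}\nu_{N,j}(w)\Bigr)-w^N
\]
is holomorphic in \(\mathbb C\setminus\{0\}\), and the relative error to be
estimated is \(H(w)/w^N\) at \(w=\phi_N(z)\). We bound \(H\) on two circles.

Let \(\abs w=e^{1/N}\). Then \(\dist(\psi(w),\sD)\) is comparable to \(1/N\). By
\eqref{eq:trunc}, the point \(z=\psi_N(w)\) lies in \(\sD^e\), and
\(\tilde w=\phi(z)=w+\cO(N^{-1-\sigma})\). Replacing \(w\) by \(\tilde w\)
changes \(w^N\) by \(\cO(N^{-\sigma})\). It also changes \(N^{-j}g(w)\) by
\(\cO(N^{-\sigma})\) for any fixed \(g\in C^{s-j}(\mathbb D^c)\), by the
Lipschitz condition if \(j<\varkappa\) and by the H\"older condition if
\(j=\varkappa\). This applies to \(\psi'\) and to \(N^{-j}\nu_j\). Hence
Theorem~\ref{thm:A} at the point \(z\), together with \eqref{eq:trunc}, gives
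\[
\abs{H(w)}\lesssim N^{1/2-\sigma},\qquad\abs w=e^{1/N}.
\]
Theorem~\ref{thm:A} also gives \(\abs{P_N}\lesssim N\) on \(\Gamma\), and
therefore on \(\sD\). By Lemma~\ref{lem:trunc},
\[
\abs{H(w)}\lesssim N^{1/2},\qquad\abs w=N^{-A/N}.
\]

On the intermediate circle \(\abs w=N^{-R'/N}\), Hadamard's three circles
theorem now yields
\[
\abs{H(w)/w^N}\lesssim N^{1/2+R'-\sigma(1-\theta_N)},\qquad
\theta_N=\frac{1+R'\log N}{1+A\log N}\longrightarrow\frac{R'}A .
\]
By \eqref{eq:choice}, this is \(\cO(N^{1/2+R-\varkappa-\beta})\). Since
\(H(w)/w^N\) is bounded at infinity, the maximum principle extends the estimate
to all \(\abs w\geq N^{-R'/N}\).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:C}]
The main terms in Theorems~\ref{thm:A} and~\ref{thm:B} have no zeros. At a zero
\(z\in\sD^e\) of \(P_N\) we therefore have \(1\lesssim\varepsilon_N(z)\), which
forces \(\dist(z,\sD)\lesssim N^{-2s}\). If \(0<R<s-1/2\), then the error in
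Theorem~\ref{thm:B} tends to zero for \(\beta\) close to \(\alpha\), so \(P_N\)
has no zeros in \(\Omega_{N,R}\) for large \(N\). Letting \(R\) increase to
\(s-1/2\) proves the second assertion.
\end{proof}

\end{document}
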